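\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\gn}{\operatorname{gn}}
\newcommand{\fgn}{\operatorname{fgn}}
\newcommand{\vol}{\operatorname{vol}}

\title{The Spy Game on Grids and Tori: \\ Integral and Fractional Guards \\ Have the Same Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In the spy game, introduced by Cohen, Martins, Mc~Inerney, Nisse, P\'erennes and Sampaio,
guards of speed one must always keep one of their number within distance $d$ of a spy of speed $s$.
Let $\gn_{s,d}(G)$ denote the number of guards needed in a graph $G$,
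and let $\fgn_{s,d}(G)$ denote the amount needed when guards may be split into fractions.
On the $n\times n$ grid the fractional parameter is known to be polynomially smaller than $n^2$,
and it was left open whether the same holds for indivisible guards.
We show that it does, for every speed, and that divisibility saves at most a factor $n^{o(1)}$.
More precisely, for every integer $s\geq 2$ there is a number $\gamma_s$ such that, for every fixed $d\geq 0$,
both parameters equal $n^{\gamma_s+o(1)}$ on the $n\times n$ grid and on the $n\times n$ torus.
We also prove that
$2-\frac{2}{s\ln 2}\leq \gamma_s\leq 2-\frac{1}{s+1}$,
so the guard number of the grid is $n^{2-\Theta(1/s)}$.
Analogous results hold for king's graphs of every dimension $D\geq2$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The \emph{spy game} is played in a connected graph $G$ by a spy and a set of guards, who all see one another.
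It has two integer parameters, a speed $s\geq 2$ and a distance $d\geq 0$.
First the spy chooses a vertex, and then the guards choose theirs; several guards may share a vertex.
In each round the spy moves to any vertex at distance at most $s$ from her current one,
after which every guard either stays still or moves along an edge.
The guards win if, after their placement and after each of their moves, some guard is within distance $d$ of the spy.
The least number of guards that can win is the \emph{guard number} $\gn_{s,d}(G)$.

The game was defined by Cohen, Martins, Mc~Inerney, Nisse, P\'erennes and Sampaio~\cite{spy}.
It is related to Cops and Robber with a fast robber~\cite{fast,bbns},
but here the pursuers must succeed in every round, and not just once.
On a path the guard number is linear in the number of vertices,
so it has the same order as the number of stationary guards one would need.
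For the $n\times n$ grid, $O(n^2)$ stationary guards suffice,
and it was shown in~\cite{spy} that $\Omega(n^{1+\beta})$ guards are necessary for some $\beta>0$.

Cohen, Mc~Inerney, Nisse and P\'erennes~\cite{lp} studied the relaxation in which guards are divisible
and a total amount of at least one must be within distance $d$ of the spy.
The least total amount that wins is the \emph{fractional guard number} $\fgn_{s,d}(G)$.
They proved that the two parameters agree on trees,
and that the fractional guard number of the grid is $O(n^{2-\alpha})$ for some $\alpha=\alpha(s)>0$.
Their strategy spreads small fractions of guards over the grid,
and it gives no bound for the original game.
This leaves two questions.
Do polynomially fewer than $n^2$ indivisible guards suffice?
How far apart can the two parameters be on a grid?
In the case $s=2$, $d=0$, Bollob\'as and Leader asked whether $o(n^2)$ guards suffice,
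and Gillott~\cite{gillott} showed that $n^{1.999}$ do.

In this paper we answer the first question for all $s$ and $d$, and the second up to a factor $n^{o(1)}$.
We prove that there is a number $\gamma_s$, independent of $d$, such that
$$\gn_{s,d}(G)=n^{\gamma_s+o(1)}\qquad\text{and}\qquad \fgn_{s,d}(G)=n^{\gamma_s+o(1)}$$
when $G$ is the $n\times n$ grid or torus. Moreover,
$$2-\frac{2}{s\ln 2}\leq\gamma_s\leq 2-\frac1{s+1}.$$
Thus $2-\gamma_s$ is determined within a constant factor for all speeds.
We do not find the exact value of $\gamma_s$.

It is natural to try to round a fractional strategy scale by scale.
A coarse strategy brings a large group of guards close to the spy, and the group then plays a smaller game there.
The difficulty is that the smaller game takes time.
Afterwards the group is behind its coarse schedule, and it has no spare speed with which to recover.
We get around this as follows.
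If the spy has recently been slow at some scale,
then the coarse strategy can be played against a virtual spy who takes a shortcut, and this frees the necessary time.
If she has been fast at every scale in a long range,
then no guard can meet her often in this situation, so we can afford to use each guard only once.

In Section~\ref{sec:restart} we reduce the game to one of bounded duration.
In Section~\ref{sec:fractional} we show that the fractional guard number of a king's graph has an exponent,
and we estimate that exponent.
In Section~\ref{sec:rounding}, which contains the main argument, we show that the guard number has the same exponent.
In Section~\ref{sec:grids} we transfer these results to grids and tori.
Some open problems are given in Section~\ref{sec:open}.

\subsection{Preliminaries and notation}

A \emph{walk} of the spy is a sequence $x_0,x_1,\dots$ of vertices in which consecutive terms are at distance at most $s$.
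A \emph{strategy} for one guard specifies his position $y_t$ as a function of $x_0,\dots,x_t$,
so that $y_{t-1}$ and $y_t$ are equal or adjacent.
He \emph{covers} the spy at time $t$ if $y_t=x_t$.

A \emph{random guard} is a guard who uses a randomly chosen strategy.
We use the following description of the fractional guard number:
$\fgn_{s,d}(G)$ is the least $F$ for which some random guard,
against every fixed walk and at every time, is within distance $d$ of the spy with probability at least $1/F$.
Indeed, multiplying the distribution of such a guard by $F$ gives a winning fractional strategy.
Conversely, a fractional strategy is imitated by a guard who chooses each move with probability proportional to the amount making that move.
The minimum exists by compactness, and clearly $\fgn_{s,d}(G)\leq\gn_{s,d}(G)$.

A subgraph $H$ of $G$ is a \emph{retract} if there is a map from $V(G)$ to $V(H)$
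that fixes $V(H)$ and sends adjacent vertices to equal or adjacent vertices of $H$.
The next lemma is the usual retract argument from Cops and Robber (see~\cite{retracts}).

\begin{lemma}
\label{lem:retract}
Let $H_1,\dots,H_k$ be retracts of $G$.
Then $\gn_{s,d}(H_i)\leq \gn_{s,d}(G)$ for every $i$.
If the $H_i$ cover $V(G)$, then $\gn_{s,d}(G)\leq\sum_i\gn_{s,d}(H_i)$.
Both statements also hold for $\fgn_{s,d}$.
\end{lemma}

\begin{proof}
For the first statement, replace each guard by his image in $H_i$.
For the second, let the $i$-th team play in $H_i$ against the image of the spy.
In the fractional case, choose $i$ with probability proportional to $\fgn_{s,d}(H_i)$.
\end{proof}

Until Section~\ref{sec:grids} we fix integers $s\geq2$ and $D\geq 2$, and $\|\cdot\|$ denotes the maximum norm on $\R^D$.
We regard $\Z^D$ as a graph in which $u$ and $v$ are adjacent if $\|u-v\|=1$.
The \emph{king's graph} $Q_n$ is the subgraph induced by $\{0,\dots,n-1\}^D$,
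and a \emph{box of side $n$} is a translate of $Q_n$.
We write
$$g(n)=\gn_{s,0}(Q_n),\qquad f(n)=\fgn_{s,0}(Q_n).$$
Floors of vectors are taken coordinatewise.
If $b$ and $k$ are positive integers and $\|u-v\|\leq kb$, then $\|\lfloor u/b\rfloor-\lfloor v/b\rfloor\|\leq k$.

To \emph{clamp} a point to a box is to replace each coordinate by the nearest value allowed in the box.
Clamping is a retraction.
Hence $f$ and $g$ are nondecreasing, and in the game on a box we may allow the guards to use all of $\Z^D$.
Replacing a guard by his translates by all vectors of norm at most $d$, or by a random one of them, gives
\begin{equation}
\label{eq:offset}
g(n)\leq(2d+1)^D\gn_{s,d}(Q_n),\qquad f(n)\leq(2d+1)^D\fgn_{s,d}(Q_n).
\end{equation}

\section{Chasers and Restarts}
\label{sec:restart}

We often let the guards play against a virtual spy, who follows the real one in the following way.

\begin{definition}[chaser]
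Let $x_0,x_1,\dots$ be a walk of the spy in $\Z^D$ and let $v_0\in\Z^D$.
The \emph{chaser} started at $v_0$ is the walk $v_0,v_1,\dots$ in which each coordinate of $v_t$ is the integer
closest to the same coordinate of $x_t$, among those within $s$ of the same coordinate of $v_{t-1}$.
\end{definition}

The chaser has speed $s$, and she stays in any box that contains $v_0$ and the spy's walk.

\begin{lemma}
\label{lem:chaser}
The distance $\|v_t-x_t\|$ is nonincreasing in $t$.
If $\|x_t-v_0\|\leq st$, then $v_t=x_t$.
\end{lemma}

\begin{proof}
We may consider one coordinate at a time, so assume that all positions are integers.
We have
$$|v_t-x_t|=\max\{0,|v_{t-1}-x_t|-s\}\leq|v_{t-1}-x_{t-1}|,$$
which proves the first statement.
Suppose that $v_t\neq x_t$.
Then $v_\tau\neq x_\tau$ for all $\tau\leq t$, and by symmetry we may assume that $x_0>v_0$.
If $x_{\tau-1}>v_{\tau-1}$, then $x_\tau>v_{\tau-1}-s$.
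As $v_\tau\neq x_\tau$, this forces $x_\tau>v_{\tau-1}+s=v_\tau$.
By induction, $x_t>v_t=v_0+st$.
\end{proof}

In particular, in a box of side $n$ the chaser coincides with the spy from time $n$ on.
Combining this with teams that work in shifts (a device also used in~\cite{bose}) gives the following.

\begin{lemma}
\label{lem:restart}
Let $Q$ be a box of side $n$ and let $v\in Q$.
Suppose that the spy must start at $v$ and stay in $Q$, while the guards may start and move anywhere in $\Z^D$.
\begin{itemize}
\item[(a)] If $k$ guards can cover the spy at all times $t$ with $n\leq t\leq 2n$, then $g(n)\leq 3k$.
\item[(b)] If a random guard covers her with probability at least $p$, for every walk and each such time, then $f(n)\leq 3/p$.
\end{itemize}
\end{lemma}

\begin{proof}
By clamping we may assume that the guards stay in $Q$.
Against an unrestricted spy in $Q$, a team repeats the following cycle of $3n$ rounds.
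It uses $n$ rounds to reach the initial positions of the given strategy.
It then plays that strategy for $2n$ rounds against a chaser started at $v$.
By Lemma~\ref{lem:chaser}, it covers the real spy during the last $n$ rounds of the cycle.
Three teams whose cycles are staggered by $n$ rounds therefore cover her at all times.
To define the initial placement, pretend that the spy stood at her first vertex for $3n$ rounds before the game began.
This proves (a).
For (b), the guard chooses one of the three schedules at random, and samples his strategy at the start of each cycle.
\end{proof}

\section{The Fractional Exponent}
\label{sec:fractional}

We first show that $f$ is supermultiplicative up to a constant.
Put $c=1/(3\cdot7^D)$.

\begin{lemma}
\label{lem:super}
For all positive integers $a$ and $b$ we have $f(ab)\geq c\,f(a)f(b)$.
\end{lemma}

\begin{proof}
Take an optimal random guard on $Q_{ab}$, and denote his positions by $y_t$.
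Fix a walk $x_0,\dots,x_\tau$, and let $E$ be the event that $\|y_\tau-x_\tau\|\leq3b$.
We claim that
\begin{equation}
\label{eq:near}
\Pr(E)\geq\frac{f(b)}{3f(ab)}.
\end{equation}
Choose a box $Q\subseteq Q_{ab}$ of side $b$ containing $x_\tau$,
and extend the walk inside $Q$ by $t\leq 2b$ moves.
The guard can cover the spy at time $\tau+t$ only if $E$ occurs.
The event $E$ does not depend on the extension.
So the guard conditioned on $E$ is a random guard for the game in $Q$ starting at $x_\tau$,
and he covers the spy with probability at least $1/(f(ab)\Pr(E))$ at each of the times $0,\dots,2b$.
Now \eqref{eq:near} follows from Lemma~\ref{lem:restart}(b).

Next, let $X_0,X_1,\dots$ be a walk in $Q_a$.
Let our guard play against the virtual spy in $Q_{ab}$ given by
$$x_{ib+u}=bX_i+u(X_{i+1}-X_i)\qquad(0\leq u\leq b).$$
Then $Y_i=\lfloor y_{ib}/b\rfloor$ depends only on $X_0,\dots,X_i$ and moves at speed at most one,
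so it defines a random guard on $Q_a$.
By \eqref{eq:near}, we have $\|Y_i-X_i\|\leq3$ with probability at least $f(b)/(3f(ab))$.
Thus $\fgn_{s,3}(Q_a)\leq 3f(ab)/f(b)$, and \eqref{eq:offset} completes the proof.
\end{proof}

\begin{corollary}
\label{cor:limit}
The limit $\gamma(D,s)=\lim_{n\to\infty}\log f(n)/\log n$ exists,
and $f(n)\leq n^{\gamma(D,s)}/c$ for all $n\geq2$.
\end{corollary}

\begin{proof}
Let $\gamma=\sup_{a\geq2}\log(cf(a))/\log a$, which is finite because $f(a)\leq a^D$.
Then $f(n)\leq n^\gamma/c$ for $n\geq2$.
By Lemma~\ref{lem:super}, $cf(a^k)\geq(cf(a))^k$.
Since $f$ is nondecreasing and at least one, the lower limit of $\log f(n)/\log n$ is at least $\log(cf(a))/\log a$ for every $a\geq2$.
Hence the limit is $\gamma$.
\end{proof}

The fractional strategy of~\cite{lp} makes the density of guards larger near the spy.
We obtain an explicit gain of this kind by letting every guard walk straight towards her.

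\begin{lemma}
\label{lem:upper}
We have $\gamma(D,s)\leq D-\dfrac{D-1}{s+1}$.
\end{lemma}

\begin{proof}
Let the spy start at $0$ and stay in $Q_n$.
Choose $z_0$ uniformly at random in the real cube $C=[-2n-1,3n]^D$.
Given $z_{\tau-1}$ and $x_\tau$, let $z_\tau$ be obtained by moving from $z_{\tau-1}$ a distance one along the straight segment to $x_\tau$,
stopping at $x_\tau$ if it is reached.
The positions $\lfloor z_\tau\rfloor$ define a random guard.

For $x\in\R^D$, define an injective map on $\R^D\setminus\{x\}$ by
$$S_x(z)=z+\frac{z-x}{\|z-x\|}.$$
If $z_{\tau-1}=S_{x_\tau}(z)$, then $z_\tau=z$.
Outside a null set, $S_x$ is smooth with Jacobian determinant $(1+1/\|z-x\|)^{D-1}$.
For example, where $w=z-x$ has $w_1>\max_{j>1}|w_j|$, the map sends $w_1$ to $w_1+1$ and multiplies every other coordinate by $1+1/w_1$.

Fix a walk and a time $t$ with $n\leq t\leq2n$.
Define
$$A_t=x_t+[0,1)^D,\qquad A_{\tau-1}=S_{x_\tau}(A_\tau\setminus\{x_\tau\})\quad(1\leq\tau\leq t).$$
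If $z_0\in A_0$, then the guard covers the spy at time $t$.
Every point of $A_\tau$ is within distance $1+(t-\tau)$ of $x_t$.
Hence $A_0\subseteq C$, and every point of $A_\tau$ is within distance $1+(s+1)(t-\tau)$ of $x_\tau$.
It follows that
$$\vol(A_0)\geq\prod_{u=0}^{t-1}\left(1+\frac1{1+(s+1)u}\right)^{D-1}
\geq\prod_{u=0}^{t-1}\left(1+\frac1{u+1}\right)^{\frac{D-1}{s+1}}
=(t+1)^{\frac{D-1}{s+1}},$$
where the second step uses Bernoulli's inequality.
So the guard covers the spy with probability at least $n^{(D-1)/(s+1)}/(5n+1)^D$,
and the result follows from Lemma~\ref{lem:restart}(b).
\end{proof}

As in~\cite{spy,lp}, the lower bound comes from a family of walks that a single guard cannot serve together.

\begin{lemma}
\label{lem:lower}
We have
$\gamma(D,s)\geq\dfrac{D}{1+\log_2\frac{s}{s-1}}\geq D-\dfrac{D}{s\ln2}$.
\end{lemma}

\begin{proof}
Put $\lambda=2s/(s-1)$, $R_0=0$ and $R_j=\lfloor\lambda R_{j-1}\rfloor+1$.
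Since $\lambda>2$, we have $R_j\leq\lambda^j$.
The spy starts at the centre of a box of side $2sR_k+1$ and moves in stages $k,k-1,\dots,1$.
In stage $j$ she picks a vector in $\{-s,s\}^D$ and moves by it in each of $R_j-R_{j-1}$ rounds.
This gives $2^{Dk}$ walks, all of duration $R_k$.

Suppose that two of these walks first differ in stage $j$.
The distance between their last vertices is at least
$$2s(R_j-R_{j-1})-2sR_{j-1}>2R_j.$$
A guard with a fixed strategy has the same position against both walks at the start of stage $j$,
when $R_j$ rounds remain.
So he cannot cover the spy at the end of both.
Therefore any random guard covers the end of some walk with probability at most $2^{-Dk}$.
Thus $f(2sR_k+1)\geq2^{Dk}$, which gives $\gamma(D,s)\geq D/\log_2\lambda$.

Finally, $x=\log_2\frac s{s-1}$ is at most $1/((s-1)\ln2)$,
so $x/(1+x)\leq1/((s-1)\ln2+1)\leq1/(s\ln2)$.
\end{proof}

\section{Indivisible Guards}
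\label{sec:rounding}

In this section we prove that $g(n)=n^{\gamma(D,s)+o(1)}$.
Put $M=30s$.
Let $L$ and $K$ be powers of two with $K\geq L\geq4M$; they will be chosen at the end, independently of $n$.
We begin by rounding the fractional strategy for a game of bounded size and duration.

\begin{lemma}
\label{lem:sample}
There is a positive integer $m$, depending only on $s$, $D$ and $K$, with the following property.
For every $a\leq K$ there is a list of at most $3mf(a)$ strategies on $Q_a$ such that,
at the end of every walk that starts at $0$ and has at most $2K$ moves, at least $m$ of them cover the spy.
\end{lemma}

\begin{proof}
There are at most $Z=(2s+1)^{D(2K+1)}$ such walks. Choose $m>4\ln Z$.
Take $\lceil2mf(a)\rceil$ independent samples of an optimal random guard.
For a fixed walk, the expected number of samples that cover its end is at least $2m$.
By the Chernoff bound, fewer than $m$ do so with probability at most $e^{-m/4}<1/Z$.
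The union bound finishes the proof.
\end{proof}

Let $n\geq K$ be a power of two.
In view of Lemma~\ref{lem:restart}, we consider a spy who starts at $0$ and stays in $Q_n$,
and we need to cover her at the times $n,\dots,2n$.

A \emph{resolution} is a power of two $a$ with $L\leq a\leq K$.
Given a resolution $a$, we put
$$b=n/a,\qquad X_i=\lfloor x_{ib}/b\rfloor\quad(0\leq i\leq 2a).$$
Then $X_0,X_1,\dots$ is a walk of speed $s$ in $Q_a$ starting at $0$.
\emph{Step $i$} consists of rounds $ib+1,\dots,(i+1)b$, so $X_i$ is known before step $i$ begins.

\begin{definition}[convoy]
A \emph{convoy} at resolution $a$ has one squad of $\lceil g(b)/m\rceil$ guards for each strategy in the list given by Lemma~\ref{lem:sample}.
The convoy is shown a walk in $Q_a$ starting at $0$, at most one vertex at the start of each step.
When it is shown a vertex, each squad computes the reply $Y$ of its strategy and moves to $bY$ during that step.
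The vertex $0$ is shown at step $0$, and the squads start at the corresponding positions.
\end{definition}

These moves are possible because consecutive replies are at distance at most one.
A convoy has at most
\begin{equation}
\label{eq:convoy}
3f(a)\,(g(b)+m)
\end{equation}
guards. At the end of a step in which it is shown $X$, at least $g(b)$ of them stand on $bX$.

\begin{definition}[serve]
A team of guards \emph{serves} step $i$ if, at the end of that step, it releases at least $g(b)$ guards who stand on $bX_i$.
Released guards may do anything during steps $i+1,\dots,i+4$, provided that they are back on $bX_i$ at the end of step $i+4$.
\end{definition}

\begin{lemma}
\label{lem:serve}
Given a team of $k$ guards at resolution $a$,
there is a strategy for $(8s+1)^Dk$ guards that covers the spy at every time $t$
for which the team serves step $\lfloor t/b\rfloor-3$.
\end{lemma}

\begin{proof}
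For every $o\in\Z^D$ with $\|o\|\leq4s$, use a copy of the team translated by $bo$.
When step $i$ is served, $g(b)$ guards of this copy are released at the corner $v=b(X_i+o)$ of the box $v+Q_b$.
During step $i+1$ they take up the initial positions of a winning strategy in this box against a spy at $v$.
During steps $i+2$ and $i+3$ they play this strategy against a chaser, started at $v$, who follows the spy clamped to the box.
During step $i+4$ they return to $v$.
By Lemma~\ref{lem:chaser}, they cover the clamped spy at all times $t$ with $(i+3)b\leq t\leq(i+4)b$.

If $i=\lfloor t/b\rfloor-3$, then $\|x_t-x_{ib}\|\leq4sb$.
So $o=\lfloor x_t/b\rfloor-X_i$ has norm at most $4s$.
The box of this copy contains $x_t$, and therefore the spy herself is covered at time $t$.
\end{proof}

We now describe two kinds of steps that can be served cheaply.

\begin{definition}[slow step]
At any resolution, step $i$ is \emph{slow} if
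$$\|X_i-X_{i-r}\|\leq s(r-4)$$
for some integer $r$ with $1\leq r\leq\min\{i,2M\}$.
\end{definition}

\begin{lemma}
\label{lem:slow}
At any resolution, $2M+4$ convoys can serve all slow steps.
\end{lemma}

\begin{proof}
Put $P=2M+4$, and use one convoy for each residue $q$ modulo $P$.
This convoy plays against a virtual spy $V_0=0,V_1,\dots$ in $Q_a$, and each step is either \emph{active} or \emph{paused} for it.
In an active step $i\geq1$, the virtual spy makes one chaser move towards $X_i$, and the convoy is shown $V_i$.
In a paused step, the virtual spy stays still and the convoy is shown nothing.
If $i\equiv q\pmod P$ and $V_i=X_i$, then steps $i+1,\dots,i+4$ are paused.
All other steps are active.
Since $P>4$, a step congruent to $q$ is never paused.
So whenever a pause follows step $i$, at least $g(b)$ guards stand on $bX_i$ at the end of step $i$,
and the convoy can serve that step.

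A pause begins only when the two spies coincide, and it lasts four steps.
By Lemma~\ref{lem:chaser}, their distance does not increase in active steps.
Hence $\|V_j-X_j\|\leq4s$ for all $j$.

Let $i\equiv q\pmod P$ be slow, with $r$ as in the definition.
Any earlier pause ends no later than step $i-P+4\leq i-r$.
So steps $i-r+1,\dots,i$ are all active. Moreover,
$$\|X_i-V_{i-r}\|\leq s(r-4)+4s=sr.$$
Lemma~\ref{lem:chaser} gives $V_i=X_i$, so step $i$ is served.
\end{proof}

\begin{definition}[fast step]
Put $R=2MK/L$.
At resolution $K$, step $i$ is \emph{fast} if $R\leq i<2K$ and
$$\|X_i-X_{i-r}\|>r$$
for every integer $r$ with $M\leq r<R$.
\end{definition}

\begin{lemma}
\label{lem:fast}
At resolution $K$, $2L$ convoys can serve all fast steps.
\end{lemma}

\begin{proof}
Consider a convoy that is shown $X_i$ in every step $i$.
Say that a squad has a \emph{hit} at step $i$ if this step is fast and the reply of the squad's strategy is $X_i$.
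Suppose that a squad has hits at steps $i<i'$.
Its strategy has speed one, so $\|X_{i'}-X_i\|\leq i'-i$.
Since step $i'$ is fast, either $i'-i<M$ or $i'-i\geq R$.
Thus the squad has at most $M$ hits in any $R$ consecutive steps, and at most
$$M\lceil2K/R\rceil=M\lceil L/M\rceil\leq2L$$
hits altogether.

Use $2L$ copies of the convoy.
In the $j$-th copy, each squad is released at its $j$-th hit and takes no further part afterwards.
At a fast step, at least $m$ squads of the original convoy have a hit,
and exactly one copy of each of them is released.
Together these copies contain at least $g(b)$ guards.
\end{proof}

The next lemma shows that the two kinds of steps account for all times.

\begin{lemma}
\label{lem:dichotomy}
Let $n\leq t\leq2n$.
Either step $\lfloor t/b\rfloor-3$ is slow at some resolution $a=n/b$,
or it is fast at the resolution $K=n/b$.
\end{lemma}

\begin{proof}
Consider a resolution $a=n/b$ and an integer $\rho$ with $1\leq\rho<2Mn/L$.
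Put $i=\lfloor t/b\rfloor-3$ and $r=\lfloor\rho/b\rfloor$.
Since $L\geq4M$, we have $r\leq a/2\leq a-3\leq i<2a$.
The times $ib$ and $(i-r)b$ are within $4b$ of $t$ and $t-\rho$, respectively.
Allowing for the floors, we obtain
\begin{equation}
\label{eq:compare}
\left|\,\|X_i-X_{i-r}\|-\frac{\|x_t-x_{t-\rho}\|}{b}\,\right|\leq8s+1.
\end{equation}

First suppose that $\|x_t-x_{t-\rho}\|\leq3\rho/2$ for some integer $\rho$ with $Mn/K\leq\rho<2Mn/L$.
Choose the resolution for which $Mb\leq\rho<2Mb$.
Then $M\leq r<2M$, and \eqref{eq:compare} gives
$$\|X_i-X_{i-r}\|\leq\tfrac32(r+1)+8s+1\leq s(r-4).$$
The last inequality holds because $(s-\frac32)r\geq15s\geq12s+\frac52$.
So step $i$ is slow.

Otherwise, use the resolution $K$, and note that $R\leq K/2\leq i<2K$.
For every integer $r$ with $M\leq r<R$, the number $\rho=rb$ lies in the range just considered.
So \eqref{eq:compare} gives
$$\|X_i-X_{i-r}\|>\tfrac32r-8s-1\geq r,$$
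because $r\geq30s\geq16s+2$.
Hence step $i$ is fast.
\end{proof}

\begin{theorem}
\label{thm:king}
Let $s\geq2$, $D\geq2$ and $d\geq0$ be fixed integers.
Then both $\gn_{s,d}(Q_n)$ and $\fgn_{s,d}(Q_n)$ equal $n^{\gamma(D,s)+o(1)}$, and
$$D-\frac D{s\ln2}\leq\gamma(D,s)\leq D-\frac{D-1}{s+1}.$$
\end{theorem}

\begin{proof}
Write $\gamma=\gamma(D,s)$.
The bounds on $\gamma$ are Lemmas~\ref{lem:upper} and~\ref{lem:lower}.
By \eqref{eq:offset} and Corollary~\ref{cor:limit}, it remains to prove that $g(n)=O(n^{\gamma+\varepsilon})$ for every $\varepsilon>0$.
As $g$ is nondecreasing, we may restrict $n$ to powers of two.

Let $n\geq K$.
Take the team of Lemma~\ref{lem:slow} at every resolution, and the team of Lemma~\ref{lem:fast} at resolution $K$.
Apply Lemma~\ref{lem:serve} to each of them.
By Lemma~\ref{lem:dichotomy}, the resulting guards cover the spy at all the times $n,\dots,2n$.
Using Lemma~\ref{lem:restart}(a), the bound \eqref{eq:convoy} and the inequality $f(a)\leq a^\gamma/c$, we get
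\begin{equation}
\label{eq:recurrence}
g(n)\leq C\left(\sum_a a^\gamma g(n/a)+LK^\gamma g(n/K)\right)+C'.
\end{equation}
Here the sum is over all resolutions, $C$ depends only on $s$ and $D$,
and $C'$ depends only on $s$, $D$, $L$ and $K$.

Choose first $L$, and then $K$, so large that
$$\frac{CL^{-\varepsilon}}{1-2^{-\varepsilon}}\leq\frac14\qquad\text{and}\qquad CLK^{-\varepsilon}\leq\frac14.$$
Choose $A\geq2C'$ so that $g(n)\leq An^{\gamma+\varepsilon}$ for all $n<K$.
If $n\geq K$ and this inequality holds for all smaller powers of two, then \eqref{eq:recurrence} gives
$$g(n)\leq CAn^{\gamma+\varepsilon}\left(\sum_aa^{-\varepsilon}+LK^{-\varepsilon}\right)+C'
\leq\tfrac12An^{\gamma+\varepsilon}+C'\leq An^{\gamma+\varepsilon}.$$
The theorem follows by induction.
\end{proof}

\section{Grids and Tori}
\label{sec:grids}

Let $\Gamma_n=P_n\square P_n$ be the grid with vertex set $\{0,\dots,n-1\}^2$, in which distance is given by the norm $\|\cdot\|_1$.
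The $n\times n$ torus is $C_n\square C_n$.
From now on $f$ and $g$ refer to the case $D=2$, and we put $\gamma_s=\gamma(2,s)$.
The map
$$\phi(x,y)=(x+y,x-y)$$
satisfies $\|\phi(p)\|=\|p\|_1$, and sends $\Z^2$ into $\Z^2$.
Its inverse does not preserve integrality, so we need the following observation.

\begin{lemma}
\label{lem:follow}
Let $\sigma$ be a positive integer, and let $z_0,z_1,\ldots\in\R^2$ satisfy $\|z_t-z_{t-1}\|_1\leq\sigma$.
A player who sees $z_t$ and then makes at most $\sigma$ horizontal or vertical unit moves in $\Z^2$
can stay within $\|\cdot\|_1$-distance $2$ of $z_t$.
If every $z_t$ lies in $[0,n-1]^2$, then he can also stay in $\Gamma_n$.
\end{lemma}

\begin{proof}
He starts at $\lfloor z_0\rfloor$.
Whenever his distance from $z_t$ exceeds $2$, he differs from it by more than $1$ in some coordinate.
A unit move towards $z_t$ in that coordinate decreases the distance by exactly $1$,
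and does not leave a square that contains both him and $z_t$.
So $\sigma$ moves compensate for each move of the target.
\end{proof}

\begin{lemma}
\label{lem:transfer}
For every $n$ we have
$$\frac{f(\lceil n/2\rceil)}{(2d+5)^2}\leq\fgn_{s,d}(\Gamma_n)\leq\gn_{s,d}(\Gamma_n)\leq13\,g(2n).$$
\end{lemma}

\begin{proof}
The set $\phi(V(\Gamma_n))$ lies in a box of side $2n$.
Let $g(2n)$ virtual guards cover the image of the spy in this box.
For each virtual guard, with positions $y_t$, let a player follow $\phi^{-1}(y_t)$ as in Lemma~\ref{lem:follow}, with $\sigma=1$.
Replace this player by his translates by the $13$ integer vectors $o$ with $\|o\|_1\leq2$, and clamp them to $\Gamma_n$.
These guards move legally in $\Gamma_n$, and one of them is always on the spy.
This proves the upper bound.

For the lower bound, put $k=\lceil n/2\rceil$ and $Q=(k-1,0)+Q_k$.
Then $\phi^{-1}(Q)\subseteq[0,n-1]^2$.
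Given a spy in $Q$ with positions $x_t$, let a virtual spy in $\Gamma_n$ follow $\phi^{-1}(x_t)$ as in Lemma~\ref{lem:follow}, with $\sigma=s$.
Play an optimal random guard in $\Gamma_n$ against her.
His image under $\phi$ is a random guard in the king's graph on $\Z^2$,
and it is within distance $d+2$ of $x_t$ with probability at least $1/\fgn_{s,d}(\Gamma_n)$.
Now clamp to $Q$ and apply \eqref{eq:offset}.
\end{proof}

\begin{theorem}
\label{thm:grid}
Let $s\geq2$ and $d\geq0$ be fixed integers, and let $G$ be the $n\times n$ grid or the $n\times n$ torus.
Then
$$\gn_{s,d}(G)=n^{\gamma_s+o(1)}\qquad\text{and}\qquad\fgn_{s,d}(G)=n^{\gamma_s+o(1)},$$
where $\gamma_s$ depends only on $s$ and satisfies
$$2-\frac2{s\ln2}\leq\gamma_s\leq2-\frac1{s+1}.$$
In particular, $\gn_{s,d}(G)/\fgn_{s,d}(G)=n^{o(1)}$.
\end{theorem}

\begin{proof}
For the grid, combine Theorem~\ref{thm:king} with Lemma~\ref{lem:transfer}.

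The vertices of $C_n$ can be covered by two paths with $k=\lfloor n/2\rfloor+1$ vertices each.
Each of these paths is a retract: map every vertex to the vertex of the path at the same distance from a fixed end.
So the torus is covered by four retracts isomorphic to $\Gamma_k$.
By Lemma~\ref{lem:retract}, each of its two parameters is within a factor of four of the same parameter of $\Gamma_k$.
\end{proof}

The saving in the exponent also has order $1/s$ in Cartesian grids of any fixed higher dimension.

\begin{corollary}
Let $G$ be the Cartesian product of $D\geq3$ copies of $P_n$, where $s$, $d$ and $D$ are fixed.
Then $\gn_{s,d}(G)\leq n^{D-1/(s+1)+o(1)}$.
If $s\geq2D$, then also
$$\fgn_{s,d}(G)\geq n^{D-D/(\lfloor s/D\rfloor\ln2)-o(1)}.$$
\end{corollary}

\begin{proof}
For the upper bound we use the product argument of Mehrabian~\cite[Lemma~6.1]{mehrabian}.
Play a virtual game in $\Gamma_n$ against the projection of the spy onto the first two coordinates,
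and represent each virtual guard by $n^{D-2}$ real guards who occupy the fibre above him.
Then apply Theorem~\ref{thm:grid}.

For the lower bound, a spy of speed $\lfloor s/D\rfloor$ in $Q_n$ has speed at most $s$ in $G$,
and every edge of $G$ is an edge of $Q_n$.
So $\fgn_{s,d}(G)\geq\fgn_{\lfloor s/D\rfloor,d}(Q_n)$, and Theorem~\ref{thm:king} applies.
\end{proof}

\section{Open Problems}
\label{sec:open}

We finish with some questions that our arguments do not answer.

\begin{enumerate}
\item
Theorem~\ref{thm:grid} shows that $s(2-\gamma_s)$ lies between $s/(s+1)$ and $2/\ln2$.
Does it converge as $s\to\infty$?
What is the exact value of $\gamma_2$?

\item
We proved that the ratio of the guard number of the grid to its fractional guard number is $n^{o(1)}$.
Is it bounded for fixed $s$ and $d$?

\item
The proof of Theorem~\ref{thm:king} uses the fact that, in a king's graph, the chaser can move at full speed in all coordinates at once.
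Do the integral and fractional guard numbers have the same exponent in Cartesian grids of dimension at least three?
\end{enumerate}

\end{document}
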